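\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\ptl}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eop}{\hfill$\Box$\par}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\rf}[1]{\par\noindent\hangindent2ex\hangafter1$^{#1}\,$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf A short computation of the low dimensional cohomology of $gc_N$}

\medskip
\noindent{\small We give a short proof of Su's theorem [{\it J.~Math.~Phys.} {\bf45} (2004), 509--524] on the cohomology of the general Lie conformal algebras $gc_N$. The cohomology with trivial coefficients is read off from one exact sequence, which is the Poincar\'e lemma for polynomials in two variables. The argument is the same for all $N\ge1$. It determines $\wt H^q(gc_N,\C)$ for $q\le4$ and $H^q(gc_N,\C)$ for $q\le3$, and so removes the restriction $q\le2$ which that theorem has for $N\ge2$.}

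\sect{I. \ INTRODUCTION}

Lie conformal algebras were introduced by Kac (Ref.~5) as the algebraic structure carried by the singular part of an operator product expansion. Among them, $gc_N$ is the analogue of $gl_N$: it consists of the conformal endomorphisms of a free $\C[\ptl]$-module of rank $N$. Bakalov, Kac and Voronov (Ref.~1) defined the basic and the reduced cohomology of a Lie conformal algebra, computed them for the Virasoro and current algebras, and left the case of $gc_N$ as a problem.

Su (Ref.~8) determined both cohomologies of $gc_N$ with trivial coefficients for $q\le3$ when $N=1$, and for $q\le2$ when $N\ge2$. He also proved two vanishing theorems for other coefficients. Most of his proof concerns trivial coefficients. There the basic and the reduced cocycles are normalized separately, and in degree three this takes an induction over multi-indices with a number of cases.

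The problem is closely related to the homology of the Lie algebra $\g$ of $N\times N$ matrix differential operators on the line. The stable homology, for $N\to\infty$, is an exterior algebra on generators of degrees $3,5,7,\dots$ by the work of Feigin and Tsygan (cf.~Ref.~3). The case $N=1$ was studied by Feigin (Ref.~2) and by Shoikhet (Ref.~6), who constructed a $3$-cocycle that is nonzero on the cycle $1\wedge t\wedge\frac d{dt}$. We shall use this cycle, but none of these results.

In this paper we prove all of Su's theorem, with part of it strengthened, without solving any cocycle equation. The point is that $\frac d{dt}$ and $t$ act on the chains of $\g$ as two commuting partial derivatives. The Poincar\'e lemma then relates the homology of $\g$ in degree $q+2$ to the chains of degree $q$ killed by both derivatives. To reach degree four we therefore need to know these chains only in degrees one and two, where they can be listed at once.

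Several ingredients are known. The homotopy formula, the long exact sequence and the passage from $gc_N$ to $\g$ come from Ref.~1, and the reduction to weight zero is classical (cf.~Ref.~4). The two vanishing theorems are proved with the same homotopies as in Ref.~8. On $1$-chains, and for $N=1$, our exact sequence comes from the Koszul complex that computes the Hochschild homology of the Weyl algebra (cf.~Ref.~7). The new step is to apply it to the whole chain complex of $\g$ (Lemmas 4.3--4.5). Proofs of all these ingredients are included.

Section II fixes the notation and states the result (Theorem 2.4). Section III proves the vanishing statements and expresses the reduced cohomology through the basic one. Section IV computes the basic cohomology.

\sect{II. \ NOTATIONS AND MAIN RESULTS}

We follow the conventions of Refs.~1 and 8.

{\it Definition 2.1:} A {\it Lie conformal algebra} is a $\C[\ptl]$-module $R$ with a $\C$-bilinear map $R\times R\to R[\la]$, written $[x_\la y]$, such that
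\begin{gather*}
[\ptl x_\la y]=-\la[x_\la y],\qquad [x_\la\ptl y]=(\ptl+\la)[x_\la y],\tag{2.1}\\
[x_\la y]=-[y_{-\la-\ptl}x],\qquad [x_\la[y_\mu z]]-[y_\mu[x_\la z]]=[[x_\la y]_{\la+\mu}z].\tag{2.2}
\end{gather*}
An {\it $R$-module} is a $\C[\ptl]$-module $M$ with a $\C$-bilinear map $R\times M\to M[\la]$, written $x_\la v$, which obeys the rules (2.1) and satisfies $x_\la(y_\mu v)-y_\mu(x_\la v)=[x_\la y]_{\la+\mu}v$.\eop

We write $[x_0y]$ and $x_0v$ for the values at $\la=0$. Let $E_{jk}$ be the matrix units of $gl_N$ and $I$ the identity matrix. The algebra $gc_N$ is the free $\C[\ptl]$-module with basis $J^n_{E_{jk}}$, where $n\in\Z_+$ and $1\le j,k\le N$. The symbol $J^n_A$ is linear in $A\in gl_N$, and
\[
[J^m_A{}_\la J^n_B]=\sum_{s=0}^m\binom ms(\la+\ptl)^sJ^{m+n-s}_{AB}-\sum_{s=0}^n\binom ns(-\la)^sJ^{m+n-s}_{BA}.\tag{2.3}
\]
For $a\in\C$, let $\C_a$ be the one-dimensional module on which $\ptl$ acts by $a$ and $gc_N$ acts by zero, and put $\C=\C_0$. For $\alpha\in\C$, let $\C^N_\alpha[\ptl]$ be the module $\C[\ptl]\otimes\C^N$ with
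\[
J^m_A{}_\la v=(\ptl+\la+\alpha)^mAv\qquad(v\in\C^N).\tag{2.4}
\]

{\it Definition 2.2:} The space $\wt C^q(R,M)$ of {\it $q$-cochains} consists of the $\C$-multilinear maps
\[
(x_1,\dots,x_q)\mapsto\gamma_{\la_1,\dots,\la_q}(x_1,\dots,x_q)\in M[\la_1,\dots,\la_q]
\]
on $R^q$ with two properties. Replacing $x_i$ by $\ptl x_i$ multiplies the value by $-\la_i$, and exchanging the pairs $(x_i,\la_i)$ and $(x_j,\la_j)$ changes its sign. In particular $\wt C^0(R,M)=M$. The differential is
\begin{align*}
&(d\gamma)_{\la_1,\dots,\la_{q+1}}(x_1,\dots,x_{q+1})
=\sum_i(-1)^{i+1}x_i{}_{\la_i}\gamma_{\dots,\hat\la_i,\dots}(\dots,\hat x_i,\dots)\\
&\qquad+\sum_{i<j}(-1)^{i+j}\gamma_{\la_i+\la_j,\dots,\hat\la_i,\dots,\hat\la_j,\dots}([x_i{}_{\la_i}x_j],\dots,\hat x_i,\dots,\hat x_j,\dots),\tag{2.5}
\end{align*}
where a hat marks an omitted entry. The operator $\ptl$ acts on $q$-cochains by
\[
\ptl\gamma=(\ptl_M+\la_1+\dots+\la_q)\gamma,\tag{2.6}
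\]
where $\ptl_M$ is its action on $M$.\eop

One has $d^2=0$ and $d\ptl=\ptl d$ (Ref.~1, Section 2).

{\it Definition 2.3:} The {\it basic cohomology} $\wt H^*(R,M)$ is the cohomology of $\wt C^*(R,M)$. The {\it reduced cohomology} $H^*(R,M)$ is the cohomology of $C^*=\wt C^*/\ptl\wt C^*$.\eop

{\bf Theorem 2.4:} {\it Let $N\ge1$.

(1) With trivial coefficients,
\begin{align*}
\dim\wt H^q(gc_N,\C)&=\begin{cases}1&\text{if }q=0\text{ or }3,\\0&\text{if }q=1,2\text{ or }4,\end{cases}\tag{2.7}\\
\dim H^q(gc_N,\C)&=\begin{cases}1&\text{if }q=0,2\text{ or }3,\\0&\text{if }q=1.\end{cases}\tag{2.8}
\end{align*}

(2) $H^*(gc_N,\C_a)=0$ for every $a\ne0$.

(3) Let $M$ be a $gc_N$-module, and suppose there is a scalar $c\ne0$ with $J^0_I{}_{\,0}\,v=cv$ for all $v\in M$. Then $H^*(gc_N,M)=0$. In particular $H^*(gc_N,\C^N_\alpha[\ptl])=0$ for every $\alpha\in\C$.}

{\it Remark 2.5:} Part (1) contains parts (1) and (2) of Theorem 2.5 of Ref.~8. Parts (2) and (3) are parts (3) and (4) of that theorem, except that $M$ need not be free over $\C[\ptl]$.\eop

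\sect{III. \ PROOF OF THEOREM 2.4(2)--(3)}

For $y\in gc_N$ define $\iota_y:\wt C^q(gc_N,M)\to\wt C^{q-1}(gc_N,M)$ by
\[
(\iota_y\gamma)_{\la_1,\dots,\la_{q-1}}(x_1,\dots,x_{q-1})=\gamma_{0,\la_1,\dots,\la_{q-1}}(y,x_1,\dots,x_{q-1}),
\]
with $\iota_y=0$ on $0$-cochains. By (2.6) it commutes with $\ptl$, so it also acts on the reduced complex. Expand $\iota_yd\gamma$ by (2.5). The terms in which $y$ neither acts nor enters a bracket add up to $-d\iota_y\gamma$. The other terms give Cartan's formula
\[
((d\iota_y+\iota_yd)\gamma)(x_1,\dots,x_q)=y_0\,\gamma(x_1,\dots,x_q)-\sum_{i=1}^q\gamma(x_1,\dots,[y_0x_i],\dots,x_q),\tag{3.1}
\]
where every cochain carries the subscripts $\la_1,\dots,\la_q$. From (2.3) and (2.1) we get
\[
[J^0_I{}_{\,0}\,x]=0,\qquad[J^1_I{}_{\,0}\,x]=\ptl x\qquad(x\in gc_N).\tag{3.2}
\]

{\it Lemma 3.1: Parts (2) and (3) of Theorem 2.4 hold.

Proof:} Take $M=\C_a$ and $y=J^1_I$. By (3.1), (3.2) and (2.6),
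\[
(d\iota_y+\iota_yd)\gamma=(\la_1+\dots+\la_q)\gamma=(\ptl-a)\gamma.\tag{3.3}
\]
On the reduced complex this operator is the scalar $-a$. For $M$ as in (3) and $y=J^0_I$, the same formulas give $d\iota_y+\iota_yd=c$. In both cases a nonzero scalar is homotopic to zero, so the reduced cohomology vanishes. The module $\C^N_\alpha[\ptl]$ satisfies the hypothesis of (3) with $c=1$, because $J^0_I{}_\la(f(\ptl)v)=f(\ptl+\la)v$ for $v\in\C^N$.\eop

The case $a=0$ of (3.3) reduces part (1) to the basic cohomology.

{\it Lemma 3.2: We have $\wt H^0(gc_N,\C)=H^0(gc_N,\C)=\C$. For $q\ge1$ there is an exact sequence
\[
0\to\wt H^q(gc_N,\C)\to H^q(gc_N,\C)\to\wt H^{q+1}(gc_N,\C)\to0.
\]

Proof:} Both $d$ and $\ptl$ vanish on $\wt C^0=\C$. This gives the first claim and lets us discard degree zero. In positive degrees $\ptl$ is multiplication by a nonzero polynomial, so
\[
0\to\wt C^{>0}\xrightarrow{\ \ptl\ }\wt C^{>0}\to C^{>0}\to0
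\]
is exact. By (3.3), $\ptl$ induces zero on cohomology. The long exact sequence therefore breaks into the stated pieces.\eop

\sect{IV. \ PROOF OF THEOREM 2.4(1)}

By Lemma 3.2, (2.8) follows from (2.7), and it remains to prove (2.7) for $1\le q\le4$.

Let $p=\frac d{dt}$, so that $[p,t]=1$. Let $\g$ be the Lie algebra of $N\times N$ matrices of differential operators with coefficients in $\C[t]$. It has the basis $t^mp^nE_{jk}$, where $m,n\in\Z_+$, and it contains $gl_N$. We identify scalar operators with scalar matrices. The homology $H_*(\g)$ is that of the exterior algebra $\Lambda\g$ with the boundary
\[
\delta(g_1\wedge\dots\wedge g_q)=\sum_{i<j}(-1)^{i+j}[g_i,g_j]\wedge g_1\wedge\dots\hat g_i\dots\hat g_j\dots\wedge g_q.
\]
For $g\in\g$, the derivation $\ad g$ of $\Lambda\g$ commutes with $\delta$. It acts by zero on homology, because
\[
\delta(g\wedge\xi)+g\wedge\delta\xi=-(\ad g)\xi\qquad(\xi\in\Lambda\g).\tag{4.1}
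\]
Give $t^mp^nA$ the {\it weight} $m-n$, which is its eigenvalue under $\ad(tp)$. Then $\Lambda\g$ is the direct sum of its subcomplexes $\Lambda^{(w)}$ of weight $w\in\Z$. By (4.1), $\Lambda^{(w)}$ is acyclic for $w\ne0$.

{\it Lemma 4.1: $\wt H^q(gc_N,\C)$ is isomorphic to the dual space of $H_q(\g)=H_q(\Lambda^{(0)})$.

Proof:} Define a linear map $x\mapsto x(\la)$ from $gc_N$ to $\g[[\la]]$ by
\[
(f(\ptl)J^n_A)(\la)=f(-\la)\,e^{\la t}(-p)^nA.
\]
Since $p\,e^{\mu t}=e^{\mu t}(p+\mu)$, we have
\[
J^m_A(\la)\,J^n_B(\mu)=\sum_{s=0}^m\binom ms(-\mu)^sJ^{m+n-s}_{AB}(\la+\mu).
\]
Comparison with (2.3) gives
\[
[x(\la),y(\mu)]=[x_\la y](\la+\mu)\tag{4.2}
\]
for generators, and then for all $x,y$ by (2.1). To a linear form $\phi$ on $\Lambda^q\g$ attach the power series
\[
\phi^\sharp_{\la_1,\dots,\la_q}(x_1,\dots,x_q)=\phi\bigl(x_1(\la_1)\wedge\dots\wedge x_q(\la_q)\bigr).
\]
It has the two properties of Definition 2.2, and $(\phi\circ\delta)^\sharp=d\phi^\sharp$ by (4.2). On generators its coefficients are, up to nonzero factors, the numbers
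\[
\phi(t^{m_1}p^{n_1}A_1\wedge\dots\wedge t^{m_q}p^{n_q}A_q).\tag{4.3}
\]
Hence $\phi\mapsto\phi^\sharp$ identifies $\wt C^*(gc_N,\C)$ with the complex $F$ of those forms for which, whenever the $n_i$ and $A_i$ are fixed, only finitely many of the numbers (4.3) are nonzero.

A form supported in weight zero lies in $F$, since for it (4.3) vanishes unless $\sum m_i=\sum n_i$. Thus $F$ is the direct sum of the full dual of $\Lambda^{(0)}$ and the subcomplex $F'$ of forms in $F$ that vanish on $\Lambda^{(0)}$. Given a cocycle $\phi\in F'$, put $\psi=0$ on $\Lambda^{(0)}$ and $\psi(\xi)=-w^{-1}\phi(tp\wedge\xi)$ for $\xi\in\Lambda^{(w)}$, $w\ne0$. Then $\psi\in F'$, and $\psi\circ\delta=\phi$ by (4.1). So $F'$ is acyclic, and the lemma follows.\eop

Let $P^{(w)}$ be the complex of $gl_N$-invariant chains of weight $w$ and positive degree, and put $P=P^{(0)}$. Omitting degree zero is harmless, since $\delta$ vanishes on $1$-chains.

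{\it Lemma 4.2: We have $H_q(P)=H_q(\g)$ for $q\ge1$, and $P^{(w)}$ is acyclic for $w\ne0$.

Proof:} Each $\Lambda^{(w)}$ is a sum of finite-dimensional $gl_N$-modules on which $I$ acts by zero, so it is completely reducible. Taking invariants therefore commutes with taking homology. By (4.1) every homology class is invariant, so $H_q(P^{(w)})=H_q(\Lambda^{(w)})$ for $q\ge1$.\eop

We come to the main step. The operators
\[
X=\ad p,\qquad Y=-\ad t
\]
commute with $\delta$, with $gl_N$ and with each other. They change the weight by $-1$ and $+1$ respectively. Let $K$ be the subcomplex of $P$ on which both vanish.

{\it Lemma 4.3: The sequence of complexes
\[
0\to K\to P\xrightarrow{\ f\,\mapsto\,(Xf,\,Yf)\ }P^{(-1)}\oplus P^{(1)}\xrightarrow{\ (f_1,f_2)\,\mapsto\,Yf_1-Xf_2\ }P\to0\tag{4.4}
\]
is exact.

Proof:} Fix $q\ge1$. The basis $t^mp^nE_{jk}$ identifies $\g^{\otimes q}$, as a vector space, with
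\[
T=\C[t_1,p_1,\dots,t_q,p_q]\otimes gl_N^{\otimes q},
\]
and $\Lambda^q\g$ with the skew-symmetric part of $T$. Since $[p,t^mp^n]=mt^{m-1}p^n$ and $[t,t^mp^n]=-nt^mp^{n-1}$, we have
\[
X=\sum_{i=1}^q\frac\ptl{\ptl t_i},\qquad Y=\sum_{i=1}^q\frac\ptl{\ptl p_i}.
\]
In the coordinates $t_1$, $p_1$, $t_i-t_1$, $p_i-p_1$ ($2\le i\le q$), these operators become $\ptl/\ptl t_1$ and $\ptl/\ptl p_1$. By the Poincar\'e lemma for polynomials in $t_1,p_1$, the sequence $T\to T\oplus T\to T\to0$, with the maps of (4.4), is exact. These maps are homogeneous for the weight and commute with the symmetric group $S_q$ and with $gl_N$, which act completely reducibly. Exactness is therefore preserved when we pass to skew-symmetric, $gl_N$-invariant elements of the indicated weights.\eop

{\it Lemma 4.4: $K_1=\C I$ and $K_2=0$.

Proof:} We use the coordinates just introduced. For $q=1$, an element killed by $X$ and $Y$ is a constant matrix, and an invariant matrix is scalar.

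For $q=2$, an element killed by $X$ and $Y$ is a polynomial in $t_2-t_1$ and $p_2-p_1$. If it has weight zero, it is a polynomial in the product $(t_2-t_1)(p_2-p_1)$. If it is also invariant, its coefficients are invariants of $gl_N\otimes gl_N$. By Schur's lemma these are spanned by $I\otimes I$ and $\sum_{j,k}E_{jk}\otimes E_{kj}$. The product and both tensors are unchanged when the two factors are exchanged. So an element of $K_2$ is symmetric as well as skew-symmetric, and is zero.\eop

{\it Lemma 4.5: $H_1(\g)=H_2(\g)=H_4(\g)=0$, and $H_3(\g)$ is one-dimensional, spanned by the class of $I\wedge t\wedge p$.

Proof:} Write $H_q=H_q(P)$. By Lemma 4.3 we have the short exact sequence
\[
0\to P/K\to P^{(-1)}\oplus P^{(1)}\to P\to0.
\]
Its middle term is acyclic by Lemma 4.2, so the connecting map is an isomorphism $H_{q+1}\cong H_q(P/K)$ for every $q\ge0$. In particular $H_1=0$, because $P$ has no chains of degree zero. Substituting these isomorphisms into the long exact sequence of the pair $K\subset P$, we obtain exact sequences
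\[
H_q(K)\to H_q\to H_{q+1}\xrightarrow{\ \theta\ }H_{q-1}(K)\to H_{q-1}\qquad(q\ge1).\tag{4.5}
\]
Here $H_0(K)=0$, and Lemma 4.4 gives $H_1(K)=\C I$ and $H_2(K)=0$. Taking $q=1$ in (4.5) we get $H_2=0$. Taking $q=2$ we then see that $\theta:H_3\to\C I$ is an isomorphism.

The chain $z=I\wedge t\wedge p$ is a cycle and lies in $K_3$, because $I\wedge I=0$. To find $\theta[z]$, put
\[
u=\tfrac12\,I\wedge t\wedge p^2\in P^{(-1)},\qquad v=\tfrac12\,(p\wedge t+tp\wedge I)\in P.
\]
Then
\[
Yu=z,\qquad\delta u=p\wedge I=Xv,\qquad Yv=0,\qquad\delta v=-\tfrac12I.
\]
Thus $(u,0)$ lifts $z$ in (4.4), and its boundary is the image of $v$. So $[z]$ corresponds to $[v]\in H_2(P/K)$, and $\theta[z]=\delta v=-\frac12I\ne0$. Hence $[z]$ spans $H_3$, and the map $H_3(K)\to H_3$ is onto. Finally, (4.5) with $q=3$ shows that $H_4$ embeds in $H_2(K)=0$.\eop

Lemmas 4.1 and 4.5 give (2.7). Together with Lemmas 3.1 and 3.2, this proves Theorem 2.4.

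{\it Remark 4.6:} (1) The proof needs no explicit $3$-cocycle. In particular it does not depend on the cochain $\bar\gamma$ of formula (4.7) in the arXiv version of Ref.~8. As printed there, that cochain is not closed: in the notation of that paper,
\[
(d\bar\gamma)_{\la_1,\la_2,0,0}(J^0,J^0,J^1,J^2)=2(\la_2^3-\la_1^3).
\]
For $N=1$, an explicit nontrivial $3$-cocycle of $\g$ is given in Section 1.1 of Ref.~6.

(2) Section 1.5 of Ref.~6 records a conjecture of Feigin (Ref.~2) on the full cohomology of $\g$ for $N=1$. In the form stated there, it includes a generator $c_4$ of degree four. By Lemma 4.5, no such class exists in the ordinary cohomology of the Lie algebra of polynomial differential operators.\eop

\bigskip
{\small
\rf{1}B.~Bakalov, V.~G.~Kac and A.~A.~Voronov, ``Cohomology of conformal algebras,'' Commun.~Math.~Phys. {\bf200}, 561--598 (1999).
\rf{2}B.~L.~Feigin, ``The Lie algebras $\mathfrak{gl}(\la)$ and cohomologies of Lie algebras of differential operators,'' Russian Math.~Surveys {\bf43}, no.~2, 169--170 (1988).
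\rf{3}B.~L.~Feigin and B.~L.~Tsygan, ``Riemann--Roch theorem and Lie algebra cohomology,'' Rend.~Circ.~Mat.~Palermo (2) Suppl. {\bf21}, 15--52 (1989).
\rf{4}D.~B.~Fuchs, {\it Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.
\rf{5}V.~G.~Kac, {\it Vertex algebras for beginners}, University Lecture Series 10, American Mathematical Society, Providence, RI, 1996.
\rf{6}B.~Shoikhet, ``Cohomology of the Lie algebras of differential operators: lifting formulas,'' arXiv:q-alg/9712007.
\rf{7}R.~Sridharan, ``Filtered algebras and representations of Lie algebras,'' Trans.~Amer.~Math.~Soc. {\bf100}, 530--550 (1961).
\rf{8}Y.~Su, ``Low dimensional cohomology of general conformal algebras $gc_N$,'' J.~Math.~Phys. {\bf45}, 509--524 (2004); arXiv:math/0402421.
\par}
\end{document}
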